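\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\L{{\mathcal L}}
\def\V{{\mathcal V}}
\def\BB{{\mathcal B}}
\def\HH{{\mathcal H}}
\def\EE{{\mathcal E}}
\def\Se{{\mathcal S^{\varepsilon}}}
\def\Qe{{\mathcal Q_{p,k}^{\varepsilon}}}
\def\eps{{\varepsilon}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\pr}{pr}

\title{A closed formula for $\L$-invariants and their slopes at $2$ and $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anni, B\"ockle, Gr\"af and Troya expressed the polynomial whose roots are the $p$-adic $\L$-invariants of given weight, level and Atkin--Lehner sign through higher derivatives of the characteristic series of $U_p$. We show that it is the characteristic polynomial of an explicit operator involving a single weight and no derivative. For $p=2,3$ and tame level one, we translate its roots by an explicit multiple of a harmonic number. In every weight at most one translated root is integral, and we give a formula for the slopes of all the others. This decides the four relations between slopes conjectured by these authors: each holds for the negative slopes of the translated invariants, and each fails for infinitely many weights as originally stated.
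\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, an integer $N$ prime to $p$ and an even weight $k\geq2$. A $p$-new eigenform $f$ on $\Gamma_0(pN)$ has an $\L$-invariant $\L_p(f)$, which governs the exceptional zero of its $p$-adic $L$-function \cite{mtt}. If $a_p(\kappa)$ is the $U_p$-eigenvalue of the Coleman family through $f$, the Greenberg--Stevens formula \cite{gs,colmez} reads
\begin{equation}\label{GS}
\L_p(f)=-2a_p'(k)/a_p(k).
\end{equation}
Let $\Se$ be the space of $p$-new cusp forms of weight $k$ on which the Atkin--Lehner involution $W_p$ has eigenvalue $\eps$, and let $d_\eps$ be its dimension. The main theorem of Anni, B\"ockle, Gr\"af and Troya \cite[Theorem 3.6]{abgt} concerns the monic polynomial $\Qe$ whose roots are the $\L$-invariants occurring in $\Se$. It expresses the coefficients through the partial derivatives of order up to $d_\eps$ of the two-variable characteristic series of $U_p$, extending the case $d_\eps=1$ of \cite{cst,lau}. Their algorithm evaluates this series in $d_\eps+1$ weights. From the resulting tables they conjectured four relations between the slopes, that is the valuations, of the $\L$-invariants for $p=2,3$ and $N=1$.

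Since then, Bergdall and Pollack \cite{bp} have compiled much more data and conjectured a distribution law for the slopes. An \cite{an} realized the $\L$-invariants as eigenvalues of a Taylor coefficient of $U_p^2$ in the weight. Using the ghost theorem of \cite{ltxz}, he determined all but $O(\log k)$ of the slopes for $p\geq11$ and an irreducible residual representation which is locally reducible and very generic. Conti and Gr\"af \cite{cg} conjecture that newforms whose $\L$-invariants have sufficiently negative slope come in pairs with equal slopes and opposite signs. The theorems just quoted do not apply to $p=2,3$.

In this article we first remove the variation of the weight from the formula for $\Qe$. For all $p$, $N$ and $k$ we prove
\[
\Qe(X)=\det\Bigl(X-\tfrac{4p}{p-1}\,\pr_\eps\circ\,\EE\Bigm|\Se\Bigr),\qquad \EE=\sum_{p\nmid m}\Bigl(\sum_{r\mid m}\frac1r\Bigr)q^m,
\]
where $\EE$ acts by multiplication and $\pr_\eps$ is the spectral projector of $U_p$ onto $\Se$. Our main aim is to evaluate the Newton polygon of this determinant for $p=2,3$ and $N=1$. It turns out that $\L_p(f)$ should be measured from the point
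\[
\HH_k=2\,\frac{p+1}{p-1}\,H_{k/2-1},\qquad H_r=1+\frac12+\dots+\frac1r .
\]
Write $v$ for the valuation with $v(p)=1$, and $(z)_r=z(z+1)\cdots(z+r-1)$. For $p=2$ let $s$ be whichever of $k/4$ and $(k+6)/4$ is an integer, and for $p=3$ let $s=\lceil k/6\rceil$. Put $d=d_{+1}+d_{-1}$ and $h=\lfloor d/2\rfloor$. For $a=d-1,d-3,\dots>0$ define
\begin{equation}\label{sigma}
\sigma_a=\begin{cases}
-a-2+v\bigl(a!\,(a-1)!\bigr)-v\bigl((\tfrac{s-3a}2)_{3a}\bigr)&\text{if }p=2,\\[2pt]
-a-1+v\bigl(\lfloor\tfrac a2\rfloor!\,\lfloor\tfrac{a-1}2\rfloor!\bigr)-v\bigl((s-a)_{2a}\bigr)&\text{if }p=3.
\end{cases}
\end{equation}
Let $\mathcal N_k$ be the lower convex hull of the points $(r,\sigma_{d-1}+\sigma_{d-3}+\dots+\sigma_{d+1-2r})$ for $0\leq r\leq h$. Theorem~\ref{main} states that, for either sign, $h$ of the valuations $v(\L_p(f)-\HH_k)$ are the slopes of $\mathcal N_k$. When $d$ is odd, the one remaining newform has $\L_p(f)\in\HH_k+\ZZ_p$. No weight and no form is excluded.

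The relations conjectured in \cite{abgt} follow for the negative slopes of the translated invariants. For the $\L$-invariants themselves there can be cancellation when $v(\HH_k)$ is a slope of $\mathcal N_k$. We do not determine its depth in general, but we compute enough digits to show that each of the four relations fails infinitely often (Theorem~\ref{false}).

Hypergeometric formulae and triangular factorizations were used by Buzzard and Calegari \cite{bc} to find the slopes of $U_2$ in weight zero; see also \cite{loe}. The polygon $\mathcal N_k$ is the analogue of the polygon $\underline\Delta_k$ in \cite{ltxz,an}, although we use no case of the ghost conjecture. Harmonic numbers accompany $\L$-invariants already in the work of Breuil and M\'ezard \cite{bm} on small weights.

The article is arranged as follows. Section~\ref{sec2} contains the formula for $\Qe$. In Sections~\ref{sec3} and~\ref{sec4} we relate it, for $p=2,3$, to differentiation on a space of polynomials with a hypergeometric weight. In Section~\ref{sec5} we find the Newton polygon, and in Section~\ref{sec6} we turn to the conjectures.

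\section{$\L$-invariants and an Eisenstein series of weight zero}\label{sec2}

In this section $p$, $N$ and $k$ are arbitrary. On $\Se$ the operator $U_p$ is the scalar $\alpha=-\eps p^{k/2-1}$. Over $\overline{\QQ}_p$ this space has a basis of forms $g(q^r)$ with $g$ a newform. Let $\L$ be the endomorphism which multiplies $g(q^r)$ by $\L_p(g)$, so that $\Qe(X)=\det(X-\L)$. Let $\mathcal S_k^\dagger$ be the space of overconvergent cusp forms of weight $k$ and tame level $\Gamma_0(N)$.

\begin{lem}
The generalized $\alpha$-eigenspace of $U_p$ on $\mathcal S_k^\dagger$ is $\Se$.
\end{lem}

\begin{proof}
We argue as in \cite[Lemma 3.1]{abgt}. Generalized eigenforms of slope less than $k-1$ are classical \cite[Theorem 6.1]{class}. By Deligne's bound, the eigenvalues on $p$-oldforms have complex absolute value $p^{(k-1)/2}$ and so differ from $\alpha$.
\end{proof}

Riesz theory therefore gives $\mathcal S_k^\dagger=\Se\oplus(U_p-\alpha)\mathcal S_k^\dagger$. We denote the first projection by $\pr_\eps$, and the substitution $q\mapsto q^p$ by $V_p$.

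\begin{thm}\label{closed}
For every $f\in\Se$ we have $\L f=\frac{4p}{p-1}\pr_\eps(\EE f)$. In particular, $\L$ is defined over $\QQ_p$ and
\[
\Qe(X)=\det\Bigl(X-\tfrac{4p}{p-1}\,\pr_\eps\circ\,\EE\Bigm|\Se\Bigr).
\]
\end{thm}

\begin{proof}
Near weight zero, the Eisenstein family is
\[
\mathbf E_z=1+\frac{2}{\zeta_p(1-z)}\sum_{m\geq1}\ \sum_{r\mid m,\ p\nmid r}\frac{\langle r\rangle^z}{r}\,q^m,\qquad \zeta_p(1-z)=-\frac{p-1}{pz}+O(1).
\]
Hence $\mathbf E_z/V_p\mathbf E_z=1-\frac{2p}{p-1}z\,\EE+O(z^2)$. By \cite[Part B]{cole}, this quotient is an analytic family of overconvergent functions, so $\EE$ is overconvergent. By the same reference, the Coleman family through a basis vector $f$ can be written $f_{k+z}=\mathbf E_z\cdot(f+zf_1+\cdots)$ with $f_1\in\mathcal S_k^\dagger$. Since $U_p(g\,V_pg')=g'\,U_pg$, the eigenvalue equation becomes
\[
U_p\Bigl(\frac{\mathbf E_z}{V_p\mathbf E_z}\,(f+zf_1+\cdots)\Bigr)=a_p(k+z)\,(f+zf_1+\cdots).
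\]
By \eqref{GS}, its linear term is $(U_p-\alpha)f_1-\frac{2p}{p-1}U_p(\EE f)=-\frac\alpha2\L f$. Now apply $\pr_\eps$.
\end{proof}

\section{Modular forms of levels $2$ and $3$}\label{sec3}

From now on $p\in\{2,3\}$ and $N=1$. In this section $k$ is any even integer. Put $\theta=q\,d/dq$ and
\[
t=\Bigl(\frac{V_p\Delta}{\Delta}\Bigr)^{\frac1{p-1}},\quad x=p^{\frac6{p-1}}t,\quad n=n_k=\Bigl\lfloor\frac{k(p+1)}{12}\Bigr\rfloor,\quad F_k=\frac{(\theta x/x)^{k/2}}{(1+x)^{n}}.
\]
We recall some classical facts. The function $x$ is a coordinate on $X_0(p)$ and $W_px=1/x$. The elliptic point is $x=-1$, and the non-elliptic zero of $E_4$ is $x=-p^{-2}$. The forms $e_m=e_m^{(k)}=F_kx^m$, for $m\in\ZZ$, are a basis of the space $M_k^!$ of weakly holomorphic forms on $\Gamma_0(p)$. Those with $0\leq m\leq n$ span the space $M_k$ of holomorphic forms, and
\[
W_pe_m=(-1)^{k/2}e_{n-m}.
\]
The trace to level one is $\Tr f=f+p^{1-k/2}U_pW_pf$. We write $f=\sum f_me_m$ and $\|f\|=\max|f_m|$, and congruences between forms refer to the coefficients $f_m$. Let $\BB$ be the Banach space of series $\sum_{m\geq0}f_me_m$ with $f_m\in\QQ_p$ tending to zero.

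\begin{lem}\label{cont}
The operator $U_p$ is continuous on $\BB$, and every overconvergent form of weight $k$ is mapped into $\BB$ by a power of $U_p$.
\end{lem}

\begin{proof}
Let $\BB_r$ be the analogous space of series converging for $v(x)\geq r$, and let $r_0=6/(p-1)$. Every overconvergent form lies in some $\BB_r$ with $r<r_0$. With $y=V_px$, the modular equations for $p=2$ and $p=3$ are
\begin{gather*}
x^2=(48y+64y^2)x+64y,\\
x^3=(270y+972y^2+729y^3)x^2+(972y+729y^2)x+729y.
\end{gather*}
They give a linear recurrence for the polynomials $U_pe_m/F_k$. Let $0\leq r\leq r_0$ and $r'=r_0-(r_0-r)/p$. For $v(y)\geq r$, the coefficient of $x^{p-j}$ has valuation at least $jr'$. Hence $U_p$ maps $\BB_{r'}$ continuously to $\BB_r$, which gives both claims.
\end{proof}

Let $\mathfrak l=\log(t/q)$, and let $\CT$ denote the constant term of a $q$-expansion. For $f\in M_k^!$ with $\Tr f=0$ we define
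\[
Tf=-\frac1{p+1}\Bigl(\mathfrak lf+p^{2-k/2}U_p(\mathfrak l\,W_pf)\Bigr).
\]

\begin{lem}\label{Tlem}
\begin{itemize}
\item[(a)] $T$ commutes with multiplication by forms of level one.
\item[(b)] If $\Phi=\sum\Phi_mx^m\in M_0^!$ has trace zero, then $\CT(T\theta\Phi)=\Phi_0$.
\item[(c)] If $f\in\Se$, then $\frac{p+1}6\,Tf=\frac{4p}{p-1}\,\alpha^{-1}U_p(\EE f)$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) holds because $W_pg=p^{w/2}V_pg$ for $g$ of level one and weight $w$. For (b), use $\theta\mathfrak l=F_2-1$ and $\CT(F_2x^m)=\delta_{m,0}$. Integration by parts gives
\[
(p+1)\CT(T\theta\Phi)=\CT\bigl((F_2-1)(\Phi+pW_p\Phi)\bigr)=(p+1)\Phi_0-\CT(\Tr\Phi).
\]
In (c) we have $(p+1)Tf=\alpha^{-1}U_p\bigl((p\mathfrak l-V_p\mathfrak l)f\bigr)$, and the product formula for $\Delta$ gives $p\mathfrak l-V_p\mathfrak l=\frac{24p}{p-1}\EE$.
\end{proof}

For the rest of this section assume $6\nmid k$. Put $c=(k-3)/6$, so that $v(c)=-1$ and $pc\notin\ZZ$. For a variable $\nu$ let
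\begin{gather*}
\lambda(\nu)=\nu(\nu-c),\quad D=(p+1)\nu-n,\quad B=(p-1)\nu+n-pc,\quad C=c+1-2\nu,\\
A(r,\nu)=\frac{\Gamma(D+1)}{\Gamma(r+1)\Gamma(D-r+1)}\cdot\frac{\Gamma(B+r)\Gamma(C)}{\Gamma(B)\Gamma(C+r)}.
\end{gather*}
Taking $\nu=i\in\ZZ$, we define a linear form $\ell_i$ on Laurent series by
\begin{equation}\label{ell}
\ell_i(e_{i-r})=\binom Dr\frac{(B)_r}{(C)_r}\quad(r\geq0),\qquad \ell_i(e_m)=0\quad(m>i).
\end{equation}
We call $i$ \emph{large} if $K=12i+2-k\geq0$. As $D=\lfloor K(p+1)/12\rfloor$, this means $D\geq0$. For large $i$ we have $\ell_i(e_m)=A(i-m,i)$ for all $m$.

Let $\vartheta$ be the Serre derivative. For each $K\geq0$ with $K\equiv0,4\bmod6$ there is a unique form $g_K$ of level one, weight $K$ and constant term $1$ with $\vartheta^2g_K=\frac{K(K+2)}{144}E_4g_K$, see \cite{kz}. By \cite{kk}, for $K\geq 6$,
\begin{equation}\label{ladder}
g_{K+6}=E_6g_K+\omega_K\Delta g_{K-6},\qquad \omega_K=\frac{432K(K-4)}{(K+1)(K-5)}.
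\end{equation}
Let $L_\nu=\vartheta^2-(\nu-\frac{k-4}{12})(\nu-\frac{k-2}{12})E_4$. It maps $M_{k-4}^!$ to $M_k^!$ and commutes with $\Tr$.

\begin{lem}\label{bidiag}
With $r=\nu-m-1$ we have
\begin{equation}\label{L}
L_\nu e_m^{(k-4)}=(r+1)(C+r)\,e_m-(D-r)(B+r)\,e_{m+1}.
\end{equation}
Thus $\ell_i\circ L_i=0$. If $i$ is large, then $L_iM_{k-4}^!$ is the kernel of $\ell_i$ on $M_k^!$, and
\[
\ell_i(f)=p^{-6i/(p-1)}\CT(\Delta^{-i}g_Kf).
\]
In particular $\ell_i$ then vanishes on weakly holomorphic forms of level one.
\end{lem}

\begin{proof}
We have $n_{k-4}=n-1$ and $E_4e_m^{(k-4)}=e_m+p^2e_{m+1}$. The form $e_m^{(k-4)}$ has orders $m$ and $(n-1-m)/p$ at the two cusps. At either cusp, $L_\nu$ multiplies a leading term $q^j$ by $\lambda(j)-\lambda(\nu)$. Hence
\[
L_\nu e_m^{(k-4)}=\bigl(\lambda(m)-\lambda(\nu)\bigr)e_m+p^2\bigl(\lambda(\tfrac{n-1-m}p)-\lambda(\nu)\bigr)e_{m+1},
\]
which is \eqref{L}. Let $\nu=i$ be large. The first coefficient vanishes only for $m=i$, and the second only for $m=i-1-D<i$. So the linear forms vanishing on the image of $L_i$ are the multiples of $\ell_i$. For $g=\Delta^{-i}g_K$ we have
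\begin{equation}\label{wr}
g\,L_i\phi=\theta\,\Omega(\phi),\qquad\Omega(\phi)=g\,\vartheta\phi-\phi\,\vartheta g .
\end{equation}
Thus $f\mapsto\CT(gf)$ is such a linear form, and the factor is found by taking $f=e_i$. Finally, weakly holomorphic forms of level one and weight two have no constant term.
\end{proof}

Let $\psi=\Gamma'/\Gamma$, and let $\{z\}$ be the fractional part of $z$. For $z\in\QQ\setminus\ZZ$ put $\Sigma(z)=\psi(z)-\psi(\{z\})\in\QQ$. Then $\Sigma(1-z)=\Sigma(z)$, and $\Sigma(z)=\sum_{1\leq j<z}1/(z-j)$ for $z>0$. Put $\kappa=\psi(\{-pc\})-\psi(\{c\})$. We can now compute $T$.

\begin{prop}\label{Tform}
If $i$ is large and $f\in M_k^!$ has trace zero, then
\[
\ell_i(Tf)=\sum_mf_m\,(\partial_rA-\kappa A)(i-m,i).
\]
\end{prop}

\begin{proof}
After multiplying by $\Delta^{-i}$ we may assume $i=0$ and $k=2-K$. Write $A_K(r)=A(r,0)$ and $\tilde\ell_K(f)=\sum f_mA_K'(-m)$.

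Let $P(m)$ and $Q(m)$ be the coefficients of $e_m$ and $e_{m+1}$ in \eqref{L}. That formula is polynomial in $m$ after division by $x^m$, so it holds for complex $m$. Let $\phi=e_m^{(k-4)}$ with $m\in\ZZ$. Apply \eqref{wr} to $x^\delta\phi$ and compare the coefficients of $F_2x^\delta$:
\[
P(m+\delta)A_K(-m)+Q(m+\delta)A_K(-m-1)=\delta\,\Omega(\phi)_0+O(\delta^2).
\]
On the other hand, $P(m+\delta)A_K(-m-\delta)+Q(m+\delta)A_K(-m-1-\delta)=0$. Subtracting, we find $\tilde\ell_K(L_0\phi)=\Omega(\phi)_0$, and by linearity this holds for all $\phi$. If $\Tr\phi=0$, the right side equals $\ell_0(TL_0\phi)$ by Lemma~\ref{Tlem}. By Lemma~\ref{bidiag}, every $f$ of trace zero with $\ell_0(f)=0$ is such an $L_0\phi$. So there is a constant $\zeta_K$ with
\[
\CT(g_KTf)=\tilde\ell_K(f)-\zeta_K\CT(g_Kf)\qquad\text{whenever }\Tr f=0.
\]

Next, pair \eqref{ladder} with $e_{-r}$. This gives a linear relation between $A_{K+6}(r)$ and finitely many $A_K(r-j)$ and $\omega_KA_{K-6}(r-j)$, with coefficients depending only on $K\bmod12$. Divided by $A_K(r)$, it is an identity of rational functions of $(K,r)$ on a Zariski dense set. It therefore holds for complex $r$, and its derivative is
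\[
\tilde\ell_{K+6}(f)=\tilde\ell_K(E_6f)+\omega_K\tilde\ell_{K-6}(\Delta f).
\]
Hence $\zeta_{K+6}g_{K+6}-\zeta_KE_6g_K-\zeta_{K-6}\omega_K\Delta g_{K-6}$ pairs to zero with all forms of trace zero. It also pairs to zero with all forms of level one, so it vanishes. Comparison with \eqref{ladder} gives $\zeta_{K+6}=\zeta_K=\zeta_{K-6}$.

It remains to treat $K=0$ and $K=4$. Here $e_0$ has trace zero, because its trace is holomorphic of level one and weight $2$ or $-2$. We must show $\CT(T(g_Ke_0))=H_D+\Sigma(B)-\Sigma(C)$. For $K=0$ we have $g_0e_0=F_2$ and $(D,B,C)=(0,\frac p6,\frac56)$, and both sides vanish. For $K=4$ we have $g_4e_0=F_2(1+p^2x)$ and $(D,B,C)=(1,\frac{5p}6-1,\frac16)$. The left side is $\frac{p^3}{p+1}\CT(\mathfrak lF_2/x)$, and both sides equal $1$ for $p=2$ and $3$ for $p=3$.
\end{proof}

\section{Interpolation formulae}\label{sec4}

Fix an even $k\geq4$ with $d>0$, and let $i_0=\dim M_k(\mathrm{SL}_2(\ZZ))$. Then $d=n+1-2i_0$. The space $\V=\{f\in M_k:\Tr f=0\}$ has dimension $n+1-i_0$, and $\Se=\{f\in\V:W_pf=\eps f\}$.

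If $6\nmid k$, put $k'=k$. If $6\mid k$, put $k'=k+4$ and define $\ell_i(f)$ to be $\ell_i(E_4f)$. In what follows $c,\lambda,A,B,C,D,\kappa$ are those of weight $k'$, while $n$ remains $n_k$. In both cases $i$ is large exactly when $i\geq i_0$. By \eqref{ell},
\begin{equation}\label{tri}
\ell_i(e_i)=1,\qquad \ell_i(e_m)=0\ \ (m>i),\qquad v(\ell_i(e_m))\geq i-m .
\end{equation}
So $\ell=(\ell_i)_{i\geq0}$ is an isometry from $\BB$ onto the null sequences, congruent modulo $p$ to $f\mapsto(f_i)$. Put $\pi_u(\nu)=\prod_{0\leq j<u}(\lambda(\nu)-\lambda(j))$ and
\[
w_{u,u'}(\nu)=\frac{\Gamma(D+1)\,\Gamma(C)\,\Gamma(p\nu-pc)\;\pi_u(\nu)\,\pi_{u'}(\nu)}{\Gamma(B)\,\Gamma(\nu+1)\,\Gamma(c-\nu+1)\,\Gamma(p\nu+1)},\qquad\gamma=w_{i_0,0}.
\]
For integers $i\geq0$ we have $\gamma(i)\in\QQ^\times$ and $\gamma'(i)-\kappa\gamma(i)\in\QQ$. The functional equation of $\Gamma$ gives
\begin{gather}
\frac{w_{u,u'}(\nu+1)}{w_{u,u'}(\nu)}=\frac{-\rho(\nu)}{(\nu+1-u)(\nu+1-u')}\cdot\frac{(c-\nu-u)(c-\nu-u')}{(c-2\nu)(c-2\nu-1)},\label{ratio}\\
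\rho(\nu)=\frac{(D+1)_{p+1}\,(p\nu-pc+1)_{p-1}}{(B)_{p-1}\,(p\nu+1)_{p-1}}.\notag
\end{gather}
The last factor of \eqref{ratio} is a \emph{principal unit}, by which we mean an element of $1+p\ZZ_p\langle\nu\rangle$.

Let us simplify $\rho$. For $p=2$ write $k=4n+2\iota$ and $k'=k+4\jmath$ with $\iota,\jmath\in\{0,1\}$. Then $s=n+2\iota$ and $3B=D+3-2\iota$. With $y=3\nu-n+\iota$ we obtain
\begin{equation}\label{rho2}
\rho(\nu)=\frac{2(y+1-\jmath)(y+2-\jmath)(3\nu+3-k'/2)}{2\nu+1}.
\end{equation}
For $p=3$ put $y=2\nu-n+s$. Then $(D,2B)$ is $(2y-2,2y-1)$ or $(2y-1,2y+1)$, and
\begin{equation}\label{rho3}
\rho(\nu)=\frac{4y(y+1)(6\nu-k'+5)(6\nu-k'+7)}{(3\nu+1)(3\nu+2)}.
\end{equation}
The factor $(D+1)_{p+1}$ vanishes at $\nu=i_0-1$. So for both primes there are $z_1,z_2\in\ZZ_p$ with
\begin{equation}\label{cubic}
\rho(\nu)\in p\,(\nu+z_1)(\nu+z_2)(\nu+1-i_0)\cdot\ZZ_p\langle\nu\rangle^\times .
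\end{equation}
We shall often use the following estimate, which holds because $r!$ divides $(z)_r$ and $r!H_r\in\ZZ$.
\begin{itemize}
\item[$(*)$] A product of $j+1$ factors $(z+\delta)_r$ with $z\in\ZZ_p$, divided by $(1+\delta)_r^{\,j}$, has value in $r!\,\ZZ_p$ and derivative in $\ZZ_p$ at $\delta=0$.
\end{itemize}
For instance, it shows that $\gamma(i)$ and $\gamma'(i)-\kappa\gamma(i)$ tend to zero $p$-adically.

\begin{prop}\label{model}
There is an isomorphism $f\mapsto R_f$ from $\V$ onto the polynomials of degree at most $n-i_0$ such that $\hat f(\nu)=\gamma(\nu)R_f(\lambda(\nu))$ satisfies
\[
\ell_i(f)=\hat f(i)\quad(i\geq0),\qquad\bigl|\ell_i(Tf)-(\hat f'-\kappa\hat f)(i)\bigr|\leq\|f\|/p\quad(i\geq i_0).
\]
Moreover $Tf\in\BB$.
\end{prop}

\begin{proof}
Suppose first that $6\nmid k$. For $0\leq m\leq n$ we have
\begin{equation}\label{Aprod}
A(\nu-m,\nu)=w_{0,0}(\nu)\cdot(-1)^m\pi_m(\nu)\prod_{0\leq j<n-m}p^2\bigl(\lambda(\nu)-\lambda(j/p)\bigr).
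\end{equation}
The cofactor of $w_{0,0}$ is a polynomial of degree $n$ in $\lambda(\nu)$. It is divisible by $\pi_{i_0}$, since $i<i_0$ implies $(p+1)i<n$ and hence $i<m$ or $pi<n-m$. So $\hat f(\nu)=\sum f_mA(\nu-m,\nu)$ defines $R_f$ for all $f\in M_k$, and $\hat f(i)=\ell_i(f)$ for $i\geq i_0$. By Lemma~\ref{bidiag} and \eqref{tri}, $R_f=0$ exactly when $f$ has level one. Counting dimensions gives the isomorphism.

Let $0\leq i<i_0$. By \eqref{L}, a linear form on $M_k$ vanishing on $L_iM_{k-4}$ is determined by its values at $e_i$ and $e_{n-pi}$. Three such forms are $\ell_i$, $\ell_i\circ\Tr$ and $f\mapsto\hat f(i)$. At $e_i$ they take the values $1$, $1$ and $\frac p{p+1}$. Indeed, $U_pW_pe_i$ vanishes to order greater than $i$, and the third value is the limit of $\Gamma(D+1)/\Gamma(D+1-\nu+i)$ as $\nu\to i$. At a form $e_i+\cdots$ of level one they take the values $1$, $p+1$ and $0$. Hence $\hat f(i)=\ell_i(f-\frac1{p+1}\Tr f)$, which equals $\ell_i(f)$ on $\V$.

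For $i\geq i_0$, Proposition~\ref{Tform} gives
\[
(\hat f'-\kappa\hat f)(i)-\ell_i(Tf)=\sum_mf_m\,\partial_\nu A(i-m,i).
\]
Here $\partial_\nu A(r,i)=0$ for integers $r\leq0$. For $r\geq1$ it has valuation at least $r$, by \eqref{ell} and the argument for $(*)$. This proves the inequality and shows that $\ell_i(Tf)\to0$, so $Tf\in\BB$.

If $6\mid k$, apply the above to $E_4f$. By \eqref{Aprod}, the top coefficient of $R_g$ is proportional to $\sum g_m(-p^{-2})^m$, which vanishes for $g=E_4f$. So the degree drops by one, and we count dimensions again.
\end{proof}

For $i_0\leq u\leq u'$ with $u+u'\leq n$, let $f_{u,u'}\in\V$ correspond to $w_{u,u'}/w_{u,u'}(u')$. The function $\hat f_{u,u'}$ vanishes at the integers $0\leq i<u'$, and to second order for $i_0\leq i<u$. For $a$ as in \eqref{sigma} put
\[
\Lambda_a=\hat f_{u,u'}'(u),\qquad\text{where }u=\tfrac{n-a}2,\quad u'=\tfrac{n+a}2 .
\]
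Let $J=\{s-1,s\}$ if $p=3$. If $p=2$, let $J=\{\frac{s-3}2,\frac{s-1}2,\frac{s+1}2\}$ for odd $n$ and $J=\{1\}$ for even $n$.

\begin{lem}\label{pivot}
We have $\Lambda_a=-a!\,(a-1)!\big/\prod_{\nu=u}^{u'-1}\rho(\nu)$ and $v(\frac{p+1}{12}\Lambda_a)=\sigma_a$. Moreover $v(\Lambda_a)\leq-a-v(j)$ for all $j\in J$.
\end{lem}

\begin{proof}
Multiply \eqref{ratio} over $\nu=u+\delta,\dots,u'-1+\delta$ and let $\delta\to0$. The last factors have product $1$, as their numerators and their denominators both multiply to $\prod_{2u\leq j<2u'}(c-j)$. This gives the first formula.

For $p=2$, the reflection $\nu\mapsto n-1-\nu$ preserves the range of $\nu$ and turns the last factor in the numerator of \eqref{rho2} into $-(y+2\jmath)$. So $\prod\rho(\nu)$ is a unit times $2^a(\frac{s-3a}2)_{3a}$. For $p=3$, the factors $y(y+1)$ multiply to $(s-a)_{2a}$. Up to a unit, the others give $3^a\prod(2\nu-n+1)$ for even $n$ and $3^a\prod(2\nu-n+2)$ for odd $n$. This is $\pm3^a$ times the product of the odd factors in $a!\,(a-1)!$. We obtain \eqref{sigma}.

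For the inequality, omit $j$ from $(\frac{s-3a}2)_{3a}$ or $(s-a)_{2a}$, omitting nothing if $J=\{1\}$. What is left contains disjoint runs of $a$ and $a-1$ consecutive integers.
\end{proof}

For $i_0\leq u\leq n$ put $\eta_u=w_{u,u}'(u)/w_{u,u}(u)-\kappa\in\QQ$. By \eqref{ratio},
\begin{equation}\label{step}
\eta_{u+1}-\eta_u\equiv\rho'(u)/\rho(u)\bmod p\ZZ_p .
\end{equation}
Let $u_0=\lfloor n/2\rfloor$ and $\eta=\eta_{u_0}$.

\begin{lem}\label{centre}
The difference $\eta-\frac6{p+1}\HH_k$ lies in $p\ZZ_p$ if $n$ is even, and in $\sum_{j\in J}j^{-1}\ZZ_p$ if $n$ is odd.
\end{lem}

\begin{proof}
The logarithmic derivative of $A(\nu-u,\nu)$ at $\nu=u$ is $H_D+\psi(B)-\psi(C)$. Comparing $w_{u,u}$ with \eqref{Aprod} in weight $k'$, we obtain modulo $p$
\[
\eta_u\equiv H_D+\Sigma(B)+H_u-p(H_{pu}-H_D)-p\bigl(\Sigma(B)-\Sigma(pu-pc)\bigr).
\]
Since $pH_r\equiv H_{\lfloor r/p\rfloor}\bmod p$, this becomes
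\[
\eta_u\equiv(p+1)H_D-(p-1)\Sigma(B)+p\,\Sigma(pu-pc)\bmod p .
\]

Let $p=3$. The first two terms add up to $2H_{\lfloor D/2\rfloor}$, and $3u_0-3c=\pm\frac12$. So for $|u-u_0|\leq1$,
\begin{equation}\label{eta3}
\eta_u\equiv2H_{s-1+2u-n}\bmod\ZZ_3,
\end{equation}
and for $u=u_0$ this holds modulo $3$. Also $\frac32\HH_k\equiv2H_{s-1}\bmod3$, and the claim follows.

Let $p=2$ and $u=u_0$. Then $2\Sigma(2u-2c)=2\Sigma(k'/3-2u)\equiv\Sigma(k'/6-u)\bmod2$, whence
\[
\eta\equiv3H_D+\psi(B+n-2u_0-1+\iota+\jmath)-\psi(B)\bmod 2.
\]
Inserting the four values of $(\iota,\jmath)$, we find modulo $2$
\begin{equation}\label{eta2}
\eta\equiv\begin{cases}3H_{s/2-1}&\text{if $n$ is even},\\
3H_{j-1}+3\jmath\bigl(\frac1{j+1}-\frac1{j-1}\bigr),\ \ j=\frac{s-1}2,&\text{if $n$ is odd}.\end{cases}
\end{equation}
The claim follows since $2\HH_k\equiv3H_{\lfloor(k-2)/8\rfloor}\bmod2$.
\end{proof}

\section{The Newton polygon of $\Qe$}\label{sec5}

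For $g\in\QQ_p\langle\nu\rangle$ define the null sequences
\[
\ell(g)=\bigl(\gamma g(i)\bigr)_{i\geq0},\qquad\nabla g=\bigl((\gamma g)'(i)-(\kappa+\eta)\,\gamma g(i)\bigr)_{i\geq i_0}.
\]
We identify $f\in\V$ with $R_f\circ\lambda$. By Proposition~\ref{model}, the two meanings of $\ell(f)$ agree, and $\nabla$ approximates $T-\eta$. For $\mu\in p^\ZZ$ with $\mu\geq1/p$ let
\[
\V_\mu=\{f\in\V:\|f\|\leq1,\ \|\nabla f\|\leq\mu\}.
\]
The key point is that these lattices are stable modulo $p$ under the shift $S\colon(z_i)\mapsto(z_{i+1})$.

\begin{lem}\label{shift}
Let $f\in\V_\mu$ satisfy $\ell_0(f)=\dots=\ell_j(f)=0$, where $j\geq0$. There is $f^\flat\in\V_\mu$ with $\ell_i(f^\flat)=0$ for $i<j$ and
\[
\|\ell(f^\flat)-S\ell(f)\|\leq1/p,\qquad\|\nabla f^\flat-S\nabla f\|\leq\max(1,\mu)/p .
\]
\end{lem}

\begin{proof}
Call $g$ \emph{bounded} if $\|\ell(g)\|\leq1$ and $\|\nabla g\|\leq\mu$. Call it \emph{negligible} if $\|\ell(g)\|\leq1/p$ and $\|\nabla g\|\leq\max(1,\mu)/p$. Negligible elements are bounded. By the Leibniz rule, a bounded element times an element of $p\ZZ_p\langle\nu\rangle$ is negligible.

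Both $\nu$ and $-\lambda(\nu)/c=\nu-\nu^2/c$ are coordinates on the closed unit disc. By Weierstrass preparation, the polynomials of degree at most $n-i_0$ in the one and in the other coordinate therefore agree up to principal units.

So we may replace $f$ by a bounded polynomial $g$ in $\nu$ of degree at most $n-i_0$, vanishing at $0,\dots,j$. By \eqref{ratio} and \eqref{cubic}, $\gamma(\nu+1)g(\nu+1)/\gamma(\nu)$ is a principal unit times the polynomial
\[
g_1(\nu)=p\,\omega\,(\nu+z_1)(\nu+z_2)\,\frac{g(\nu+1)}{\nu+1}
\]
for some $\omega\in\ZZ_p^\times$. Up to negligible errors, $\ell(g_1)$ and $\nabla g_1$ are thus $S\ell(g)$ and $S\nabla g$. The degree has gone up by one. However, $p\,\omega\,\nu g$ is negligible and has the same leading term as $g_1$. So $g_1-p\,\omega\,\nu g$ has degree at most $n-i_0$ and vanishes at $0,\dots,j-1$. Multiplying it by a principal unit gives $f^\flat$.
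\end{proof}

Let $\mu_1\geq\mu_2\geq\cdots$ be the absolute values of the elementary divisors of $\nabla$ on $\V$. Let $\phi_0,\dots,\phi_{n-i_0}$ be the basis of $\V$ dual to $\ell_0,\dots,\ell_{n-i_0}$. In the matrix of $\nabla$, the \emph{corner minor} of size $r$ is the one with rows $i_0\leq i<i_0+r$ and columns $n-i_0-r<m\leq n-i_0$.

\begin{prop}\label{hodge}
\begin{itemize}
\item[(a)] For $0\leq m\leq u_0$, some element of $\V_{1/p}$ is congruent to $e_m$ modulo $p$. Also $\phi_m\equiv e_m\bmod p$ for all $m$.
\item[(b)] We have $\mu_r>1$ for $r\leq h$ and $\mu_{h+1}\leq1/p$. On $[0,h]$, the polygon $r\mapsto-\log_p(\mu_1\cdots\mu_r)$ is the lower convex hull of the points $(r,v(\Lambda_{d-1}\Lambda_{d-3}\cdots\Lambda_{d+1-2r}))$.
\item[(c)] If $r\leq h$ and $\mu_r>\mu_{r+1}$, the corner minor is the only minor of size $r$ with absolute value $\mu_1\cdots\mu_r$.
\end{itemize}
\end{prop}

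\begin{proof}
By \eqref{ratio}, \eqref{cubic} and $(*)$, the quotient $w_{u,u}(u+r+\delta)/w_{u,u}(u+\delta)$ has value and derivative in $p^r\ZZ_p$ at $\delta=0$. Hence, for $i_0\leq u\leq u_0$,
\begin{equation}\label{diag}
f_{u,u}\equiv e_u,\qquad(\nabla f_{u,u})_i\equiv(\eta_u-\eta)\,\ell_i(f_{u,u})\pmod p .
\end{equation}
So $f_{u_0,u_0}\in\V_{1/p}$. Applying Lemma~\ref{shift} to it $u_0$ times gives the first claim of (a).

Let $X_\mu$ and $Y_\mu$ be the reductions modulo $p$ of $\ell(\V_\mu)$ and $\mu\nabla\V_\mu$. Using (a) for $m=0$, we can arrange $\ell_0(f)=0$ for any $f\in\V_\mu$ while changing $S\ell(f)$ and $\nabla f$ only by multiples of $p$. By Lemma~\ref{shift}, $X_\mu$ is then stable under $S$, and so is $Y_\mu$ if $\mu\geq1$. A finite-dimensional space of finitely supported sequences which is stable under $S$ is spanned by an initial segment of the standard basis. Taking $\mu$ large gives the second claim of (a).

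Choose an orthonormal basis $(b_j)$ of $\V$ and an orthonormal family $(b_j')$ such that $\nabla b_j$ is $b_j'$ times a scalar of absolute value $\mu_j$. Then $X_\mu$ is spanned by the reductions of the $b_j$ with $\mu_j\leq\mu$, and $Y_\mu$ by those of the $b_j'$ with $\mu_j\geq\mu$. Suppose $\mu_r>\mu_{r+1}$ and $\mu_r\geq1$. Scaled to norm one, $\bigwedge^r\nabla$ reduces to a map of rank one. This map factors through $\bigwedge^r$ of the quotient by $X_{\mu_r/p}$ and has image $\bigwedge^rY_{\mu_r}$. Both spaces are spanned by initial segments, so the conclusion of (c) holds for $r$.

The forms $f_{n-m,m}$ with $m>n/2$ arise from the $\phi_m$ by a unitriangular change of basis, and $\nabla$ is triangular on them. So the corner minor of size $r\leq h$ is $\pm\Lambda_{d-1}\cdots\Lambda_{d+1-2r}$. Let $h'$ be the number of $j$ with $\mu_j\geq1$. By (a), $h'\leq\dim\V-(u_0+1)=h$. If $h'<h$, comparing the corner minors of sizes $h'$ and $h'+1$ gives $\mu_{h'+1}\geq|\Lambda_{d-1-2h'}|>1$, a contradiction. So $h'=h$. The convex polygon in (b) lies on or below the given points and meets them at each of its vertices, so it is their convex hull. Its slopes are negative by Lemma~\ref{pivot}.
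\end{proof}

We now bring in the Atkin--Lehner involution. Put $\tau=(-1)^{k/2}\eps$. Let $I$ consist of the $h$ integers $i$ with $i_0\leq i<n/2$, together with $n/2$ if $n$ is even and $\tau=1$.

\begin{lem}\label{bases}
\begin{itemize}
\item[(a)] $\Se$ has a basis $(f^{(i)})_{i\in I}$ with $f^{(i)}\equiv e_i+\tau e_{n-i}\bmod p$ for $i<n/2$, and $f^{(n/2)}\equiv e_{n/2}\bmod p$.
\item[(b)] For $i\in I$ there is $\xi_i=\sum_{j\geq i_0}y_{ij}\ell_j$ with $y_{ij}\in\ZZ_p$ such that $\xi_i\circ W_p=\eps\xi_i$ on $M_k^!$ and $\xi_i(e_j)=\delta_{ij}$ for $j\in I$.
\item[(c)] We have $\xi_i(\L f)=\frac{p+1}6\,\xi_i(Tf)$ for $f\in\Se$.
\end{itemize}
\end{lem}

\begin{proof}
(a) If $f\in\Se$ and $\|f\|\leq1$, then $f_{n-m}=\tau f_m$. Also $p\mid f_m$ for $m>n-i_0$, by Proposition~\ref{hodge}(a). So the reduction of $f$ is a combination of the listed vectors, and $d_\eps\leq\#I$. Summing over both signs shows that equality holds.

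(b) By \eqref{tri}, a sum $\xi=\sum_{j\geq i_0}y_j\ell_j$ with bounded coefficients can be given arbitrary bounded values $\xi(e_m)$ for $m\geq i_0$. Its values for $m<i_0$ depend on these through a map of norm at most $1/p$. Prescribe the values for $i_0\leq m\leq n-i_0$ as required. The remaining conditions $\xi(e_{n-m})=\tau\xi(e_m)$, for $m<i_0$, are then the fixed point equation of a contraction.

(c) For $f\in M_k^!$ we have $p^{1-k/2}U_pf=\Tr(W_pf)-W_pf$, and $\xi_i$ vanishes on forms of level one. Hence $\xi_i(U_pf)=\alpha\xi_i(f)$. By Lemma~\ref{cont} this holds on $\BB$, and $\xi_i$ extends to $\mathcal S_k^\dagger$ with the same property. Now use Theorem~\ref{closed} and Lemma~\ref{Tlem}(c).
\end{proof}

We arrive at the main result.

\begin{thm}\label{main}
Let $p\in\{2,3\}$, $N=1$ and $\eps=\pm1$, and let $k$ be even. Then $d_\eps=h+1$ if $d$ is odd and $\eps=(-1)^{k/2}$, and $d_\eps=h$ otherwise. The roots $\L_1,\dots,\L_{d_\eps}$ of $\Qe$ can be numbered so that
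\[
v(\L_1-\HH_k),\ \dots,\ v(\L_h-\HH_k)
\]
are the slopes of $\mathcal N_k$, with multiplicity. These slopes are negative integers. If $d_\eps=h+1$, then $\L_{h+1}\in\HH_k+\ZZ_p$.
\end{thm}

\begin{proof}
We may assume $d>0$. The dimensions are given by Lemma~\ref{bases}(a). Let $\Theta$ be the matrix with entries $\ell_i((T-\eta)\phi_m)$ for $i\geq i_0$. It is congruent modulo $p$ to the matrix of $\nabla$. So its minors of size $r\leq h$ are bounded by $\mu_1\cdots\mu_r$, those of size $h+1$ are bounded by $\mu_1\cdots\mu_h/p$, and Proposition~\ref{hodge}(c) holds for $\Theta$.

Consider the square matrix
\[
M=\bigl(\xi_i((T-\eta)f^{(j)})\bigr)_{i,j\in I}=(y_{ij})\cdot\Theta\cdot\bigl(\ell_m(f^{(j)})\bigr).
\]
The outer factors are integral. Modulo $p$, we have $y_{ij}\equiv\delta_{ij}$ for $j<n/2$, and $\ell_m(f^{(j)})\equiv\tau\delta_{m,n-j}$ for $m>n/2$. By the Cauchy--Binet formula, the minors of $M$ satisfy the same bounds as those of $\Theta$. If $r\leq h$ and $\mu_r>\mu_{r+1}$, the bound is attained by the leading principal minor and by no other.

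Let $E$ be the diagonal matrix with entry $2$ at $i=n/2$, if this index occurs, and $1$ elsewhere. For $i<n/2$ and $f\in\Se$, symmetry gives
\begin{equation}\label{gram}
\xi_i(f)=2\sum_{m<n/2}\xi_i(e_m)f_m .
\end{equation}
Hence $(\xi_i(f^{(j)}))=2E^{-1}G$ with $G\equiv1\bmod p$. By Lemma~\ref{bases}(c), the operator $\frac{12}{p+1}\L-2\eta$ has matrix $G^{-1}EM$.

For $r\leq h$, the trace of $\bigwedge^r(G^{-1}EM)$ is therefore bounded by $\mu_1\cdots\mu_r$, with equality when $\mu_r>\mu_{r+1}$. If $d_\eps=h+1$, the determinant is bounded by $|2p|\,\mu_1\cdots\mu_h$. So $h$ eigenvalues have absolute values $\mu_1,\dots,\mu_h\in p^{\ZZ}$, and the possible last one lies in $2p\ZZ_p$. By Lemmas~\ref{pivot} and~\ref{centre}, this remains true when $2\eta$ is replaced by $\frac{12}{p+1}\HH_k$. Proposition~\ref{hodge}(b) and Lemma~\ref{pivot} identify the slopes.
\end{proof}

\section{Relations between slopes}\label{sec6}

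\subsection{The conjectures}
Let $\nu_\L^\eps(k)$ be the sequence of slopes of the roots of $\Qe$ in decreasing order. Conjectures 6.4 and 6.5 of \cite{abgt} make the following assertions.
\begin{itemize}
\item[(a$_2$)] For $p=2$ and $10\leq k\equiv2\bmod4$, we have $\nu_\L^\eps(k)=\nu_\L^{-\eps}(k+6)$.
\item[(a$_3$)] For $p=3$ and $8\leq k\equiv2\bmod6$, we have $\nu_\L^\eps(k)=\nu_\L^{\eps}(k+4)$.
\item[(b$_p$)] For $p=2,3$, the last $h$ terms of $\nu_\L^+(k)$ and $\nu_\L^-(k)$ agree.
\end{itemize}

\begin{cor}
All four assertions hold in every weight if $v(\L_r)$ is replaced by $\min(0,v(\L_r-\HH_k))$. As originally stated, \textup{(b$_p$)} holds whenever $v(\HH_k)$ is not a slope of $\mathcal N_k$, and \textup{(a$_p$)} holds if in addition $v(\HH_k)<0$.
\end{cor}

\begin{proof}
The polygon $\mathcal N_k$ depends only on $s$ and $d$, and the two spaces in (a$_p$) have the same $s$, $d$ and $\tau$. This proves the first claim. Under the stated hypothesis, $v(\L_r)=\min(v(\L_r-\HH_k),v(\HH_k))$ for $r\leq h$, and $v(\L_{h+1})$ is at least as large. This gives (b$_p$).

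If $v(\HH_k)<0$, then $v(\L_{h+1})=v(\HH_k)$. Moreover $v(\HH)$ is the same in the two weights of (a$_p$), unless $p=2$ and $k+2$ is a power of $2$. In that case $d$ is even, and Lemma~\ref{pivot} gives $\sigma_a\leq-v(k+2)<v(\HH_{k+6})<v(\HH_k)$ for all $a$. So neither translation changes any slope.
\end{proof}

\subsection{Further digits}
To control cancellation, we refine Theorem~\ref{main} for the root $\L_h$.

\begin{prop}\label{digits}
Let $h\geq1$. Suppose either that $n$ is odd and $a=1$, or that $p=3$, $n$ is even, $s\equiv1\bmod3$, $\tau=-1$ and $a=2$. Put $u=\frac{n-a}2$, $u'=\frac{n+a}2$ and $\Lambda=\Lambda_a$. Then $\sigma_a$ is the largest slope of $\mathcal N_k$ and has multiplicity one. The corresponding root satisfies
\[
\tfrac{12}{p+1}\,\L_h\equiv\tau\Lambda+\eta_u+\eta_{u'}\pmod{p^{a+1}\Lambda\ZZ_p+\ZZ_p}.
\]
\end{prop}

\begin{proof}
By \eqref{sigma} we have $v(\Lambda)\geq-a-1-\max_{j\in J}v(j)$. So the first claim follows from Lemma~\ref{pivot}, and $|\Lambda|=\mu_h$. Put $f^-=f_{u,u}$ and $f^+=f_{u,u'}$, and let $\mathbf 1_i$ be the standard basis of sequences. Note that $(\nabla f^+)_{u'}\equiv\eta_{u'}-\eta\bmod\ZZ_p$. We claim that modulo $p^a$
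\begin{equation}\label{H}
\ell(e_u)\equiv\ell(f^-)\equiv\Lambda^{-1}\nabla f^+\equiv\mathbf 1_u,\quad\ell(e_{u'})\equiv\ell(f^+)\equiv\mathbf 1_{u'},\quad\Lambda^{-1}\nabla f^-\equiv0 .
\end{equation}

Let $a=1$. By \eqref{tri} and \eqref{diag}, only $f^+$ needs an argument. Take a multiple of $f^+$ which is primitive in $\V_{\mu_h}$. Its images in $X_{\mu_h}$ and $Y_{\mu_h}$ are not both zero. These spaces are supported in $i\leq u'$ and $i\leq u$ respectively, so the images are multiples of $\mathbf 1_{u'}$ and $\mathbf 1_u$. As $|\Lambda|=\mu_h$, the form $f^+$ is itself primitive, and \eqref{H} follows.

Let $a=2$. Then $v(\Lambda)=-2-v(s-1)\leq-3$. At $\nu=u+1$ and $\nu=u'+1$ we have $3\nmid y$ and hence $3\mid DB$. This settles $e_u$ and $e_{u'}$. By \eqref{rho3} we have $9\mid\rho(u)$ and $27\mid\rho(u')$. By \eqref{eta3} we have $\eta_u-\eta\in9\Lambda\ZZ_3$ and $\eta_{u'}-\eta\in\ZZ_3$. Together with the proof of \eqref{diag}, this settles $f^-$, and also $f^+$ in the indices up to $u'$. For $r\geq1$, the quotient $\hat f^+(u'+r+\delta)/\hat f^+(u'+\delta)$ is a unit times $3^r/(r+1+\delta)_2$ times a function as in $(*)$. So its derivative at $0$ lies in $\frac13\ZZ_3\subset9\Lambda\ZZ_3$. Its value lies in $9\ZZ_3$, where for $r\leq2$ we use $27\mid\rho(u')$. This proves \eqref{H}.

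Put $\beta=\ell_{u'}(f^-)$, $\beta'=\ell_{u'}(e_u)$ and $\tau'=\tau+\beta'-\beta$. By \eqref{ratio} and Lemma~\ref{pivot}, $\beta\Lambda\in\ZZ_p$. The form $f^-+\tau'f^+$ is congruent to $e_u+\tau e_{u'}$ modulo $p^a$, and modulo $p^{a+1}$ in the coefficients $u$ and $u'$. By Proposition~\ref{hodge}(a), adding an element of $p^a\V_{1/p}$ gives a form $f\in\Se$ satisfying the same congruences.

In the proof of Theorem~\ref{main} we now have $E=1$. Let $Y=\frac{12}{p+1}\L_h-2\eta$, and let $z$ be a primitive row vector with $zM=YzG$. Suppose that $z_i$ is a unit for some $i<u$, and replace row $i$ of $M$ by $zM$. The leading minor of size $h-1$ keeps its absolute value $\mu_1\cdots\mu_{h-1}$. But expansion along this row bounds it by $\mu_1\cdots\mu_{h-2}\mu_h$, a contradiction. So we may take $z_u=1$, and then $\xi=\sum z_i\xi_i$ satisfies $\xi(e_u)=1$ and $\xi\equiv\ell_u+\tau\ell_{u'}\bmod p$.

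We have $Y\xi(f)=2\xi((T-\eta)f)$, and $\xi(f)/2\equiv1\bmod p^{a+1}$ by \eqref{gram}. By \eqref{H}, the element $g=(T-\eta)f-\tau'\Lambda e_u$ has $\ell_i(g)\in p^a\Lambda\ZZ_p$ for all $i\geq i_0$. Modulo $p^{a+1}\Lambda\ZZ_p+\ZZ_p$ we conclude that
\[
Y\equiv\tau'\Lambda+\ell_u(g)+\tau\ell_{u'}(g)\equiv\tau'\Lambda+(\eta_u-\eta)+(\eta_{u'}-\eta-\beta'\Lambda).
\]
As $\beta\Lambda\in\ZZ_p$, this is the assertion.
\end{proof}

\subsection{Counterexamples}
The failure of (b$_3$) in weight $28$ can already be seen in \cite[Table 2]{abgt}. The other weights below lie beyond the tables given there.

\begin{thm}\label{false}
\begin{itemize}
\item[(i)] Both \textup{(a$_2$)} and \textup{(b$_2$)} fail for $k=40\cdot2^e-2$ with $e\geq1$, in particular for $k=78$.
\item[(ii)] \textup{(b$_3$)} fails for $k=24\cdot3^e+4$ with $e\geq0$.
\item[(iii)] \textup{(a$_3$)} fails for $k=200$, and for $k=474\cdot3^e+2$ with $e\geq3$.
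\end{itemize}
\end{thm}

\begin{proof}
In each weight considered we shall find $v(\L_h)>\sigma_a$ for at least one sign. Then $v(\HH_k)=\sigma_a$, and all the other roots have slope less than $\sigma_a$. So $v(\L_h)$ is the first term of $\nu_\L^\eps(k)$.

(i) In the weights $k$ and $k+6$ we have $s=2j+1$ with $j=5\cdot2^e$. The pair $(n,\tau)$ is $(s-2,-\eps)$ and $(s,\eps)$ respectively, so $\tau n\equiv\eps\bmod4$ in both. By Lemma~\ref{pivot}, \eqref{eta2} and \eqref{step},
\[
\Lambda_1=\frac{n}{2j(j^2-1)},\qquad\eta_u+\eta_{u'}\equiv6H_{j-1}+\frac3j\bmod\ZZ_2 .
\]
Since $2^{e+2}H_{j-1}\equiv3\bmod4$, Proposition~\ref{digits} gives $2^{e+3}\L_h\equiv3-\eps\bmod4$. In both weights the first slope is therefore $-e-2$ for $\eps=1$, and at least $-e-1$ for $\eps=-1$.

(ii) Here $s=4\cdot3^e+1$ and $n$ is odd. Both $\Lambda_1$ and $2H_{s-2}+2H_s$ have valuation $-e-1$. By Proposition~\ref{digits} and \eqref{eta3}, their leading digits cancel for exactly one sign. So the first slope is $-e-2$ for one sign and larger for the other.

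(iii) Here $s=3^ez+1$, where $(z,e)=(11,1)$, or $z=79$ and $e\geq3$. Take $\tau=-1$. By \eqref{rho3},
\[
\Lambda_2=-\frac{(9u_0^2-1)(9u_0^2-4)}{360\,(s-2)_4},
\]
where $u_0=s-1$ in weight $k$ and $u_0=s$ in weight $k+4$. Proposition~\ref{digits} and \eqref{eta3} give
\[
3^{e+3}\L_h\equiv18(H_{z-1}+H_z)-3^{e+2}\Lambda_2\pmod{27}.
\]
The residues modulo $27$ are as follows.
\[
\begin{array}{c|cc|cc|cc}
&&&\multicolumn{2}{c|}{3^{e+2}\Lambda_2}&\multicolumn{2}{c}{3^{e+3}\L_h}\\
z&9H_{z-1}&9H_z&k&k+4&k&k+4\\\hline
11&1&19&4&13&9&0\\
79&14&23&2&20&18&0
\end{array}
\]
So the first slope is $-e-1$ in weight $k$, and at least $-e$ in weight $k+4$.
\end{proof}

\subsection{A table}
We list some values of \eqref{sigma}. The rows other than $k=78$ may be compared with \cite[Tables 1 and 2]{abgt}. Cancellation occurs in the rows $k=78$ and $k=28$.
\[
\begin{array}{c|c|c|r|r}
p&k&d&\sigma_{d-1},\sigma_{d-3},\dots&v(\HH_k)\\\hline
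2&44&4&-10,\ -6&-3\\
2&66&5&-12,\ -8&-4\\
2&70&6&-16,\ -10,\ -7&-4\\
2&78&6&-15,\ -11,\ -4&-4\\\hline
3&28&4&-6,\ -2&-2\\
3&46&8&-11,\ -11,\ -7,\ -2&1\\
3&50&9&-13,\ -11,\ -9,\ -5&-1
\end{array}
\]

\end{document}
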